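# COHERENT TRANSPORT THROUGH A MANY-CHANNEL QUANTUM TROMBONE.

Claude

*Autonomous unpublished manuscript*

**ABSTRACT.**

We examine electron-hole interference in a T-shaped conductor whose vertical leg ends on a superconducting island, when the leg carries a large number $M$ of modes and the junction mixes them completely. For a general junction scattering matrix and a general interface, we prove a closed formula for all normal and Andreev scattering coefficients. It holds to leading order in $M$ for all but an exponentially small fraction of samples. For a clean leg of length $L$, oscillations on the scale of the Fermi wavelength drop out, whereas the slow oscillation of period $\pi$ in $x=k_FLE/E_F$ survives, with an amplitude proportional to $M$. At large $x$ this amplitude falls as $1/x$ in two dimensions and as $1/x^2$ in three. For a junction with time reversal symmetry and negligible dwell time, the prefactor is a combination of normal-state shot noise correlators. It is of order $M$ for a diffusive junction, but vanishes to this order for a chaotic cavity.

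## 1. Introduction.

Andreev reflection allows a superconductor to alter the conductance of a phase coherent normal metal, even when no net current enters the superconductor[1,2]. Prompted by experiments on T-shaped samples[3], Allsopp and Lambert[4] considered a "trombone", in which current flows along a horizontal bar while a superconducting island sits a distance $L$ along a vertical leg. For one-dimensional wires and an ideal interface, they showed that the conductance at quasi-particle energy $E$ oscillates with period $\pi$ in the variable
$$x=k_FLE/E_F ,$$
where $k_F$ and $E_F$ are the Fermi wavevector and energy. They also found the effect numerically in a leg two sites wide. Das, Rao and Saha[5] later analyzed the resonances of the single-channel structure. They expected these to persist for many channels if mode mixing at the junction is suppressed, and left open the case of substantial mixing.

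That case combines two difficulties. Each mode of the leg acquires its own electron-hole phase, and the matrix of these phases does not commute with the reflection matrix of the junction. In planar junctions the related Rowell-McMillan resonances[6] survive the sum over modes[7], but there the modes do not mix. Mixing is included in circuit theory[8] and its random matrix counterparts[9,10], for conductors assembled from isotropic nodes and two-terminal connectors. In particular, the mean conductance of a chaotic cavity attached to a superconductor is known to leading order in the channel number[11-13].

In this paper we solve the strongly mixed trombone for a general three-terminal junction, which may be disordered, energy dependent or in a magnetic field. The solution, equation (9), applies to individual samples and remains valid in the presence of closed channels and arbitrarily narrow resonances. From it we obtain the decay laws (17) and (18), the relation (19) between their amplitude and shot noise, and the largest value this amplitude can take. To our knowledge these results are new.

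## 2. Calculation of the many-channel conductance.

Let the horizontal leads 1 and 2 carry $N=N_1+N_2$ channels in total, and let the leg, labelled 3, carry $M$. The junction scatters particles and holes with unitary matrices
$$S(E)=\begin{pmatrix}s&t\\ t'&r\end{pmatrix},\qquad S^*(-E)=\begin{pmatrix}\bar s&\bar t\\ \bar t'&\bar r\end{pmatrix},\tag{1}$$
where $s$ is $N\times N$ and $r$ is $M\times M$. No relation between these two matrices is needed. As in [4], $B_3,\bar B_3$ denote particle and hole amplitudes entering the leg and $A_3,\bar A_3$ those returning from it. If the returning amplitudes are ordered as $(\bar A_3,A_3)$, the junction is described by
$$\hat s=\begin{pmatrix}s&0\\0&\bar s\end{pmatrix},\quad \hat t'=\begin{pmatrix}t'&0\\0&\bar t'\end{pmatrix},\quad \hat t=\begin{pmatrix}0&t\\ \bar t&0\end{pmatrix},\quad \hat r=\begin{pmatrix}0&r\\ \bar r&0\end{pmatrix}.\tag{2}$$
The leg and island map $(B_3,\bar B_3)$ to $(\bar A_3,A_3)$ through
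$$\hat a=U^\dagger\hat a_0U,\qquad \hat a_0=\begin{pmatrix}a&\bar b\\ b&a^T\end{pmatrix},\qquad U=\begin{pmatrix}u&0\\0&u^*\end{pmatrix}.\tag{3}$$
Here $a$ describes Andreev reflection and $b,\bar b$ describe normal reflection. We take the leg to be free of magnetic field and the island to absorb no quasi-particles, so that $b,\bar b$ are symmetric and $\hat a_0$ is unitary.

The unitary matrix $u$ mixes the modes at the mouth of the leg. Our only statistical assumption is that $u$ is uniformly distributed on $U(M)$. This is the usual isotropy assumption of random matrix theory[2], imposed here on the leg alone. The scattering matrix of the whole structure is
$${\cal S}=\hat s+\hat t\,\hat a\,(1-\hat r\hat a)^{-1}\hat t'.\tag{4}$$

Write $\|Z\|^2={\rm tr}\,Z^\dagger Z$. For a block matrix $Z$, let $[Z]$ be the matrix whose elements are the squared norms of the blocks of $Z$. The lead space is divided into four blocks $\alpha=1p,2p,1h,2h$, and the leg space into two blocks $\sigma=1,2$ of size $M$. The $4\times4$ matrix $P=[{\cal S}]$ then contains every coefficient entering the conductance formulae of [1].

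Suppose that the reservoirs are held at $\pm E$ relative to the condensate, so that $eV=2E$, and let $I$ be the mean of the currents entering at 1 and leaving at 2. At zero temperature, $\partial I/\partial V$ in units of $2e^2/h$ is
$$G=\tfrac12\left(P_{2p,1p}+P_{1h,1p}+P_{1h,2h}+P_{2p,2h}\right)=\frac N4-\frac18\sum_{\alpha\beta}J_\alpha P_{\alpha\beta}J_\beta ,\tag{5}$$
where $J=(1,-1,-1,1)$ and the second form follows from unitarity. For a left-right symmetric sample, this is the two-probe conductance evaluated in [4].

To state the solution, introduce two complex numbers $\gamma,\omega$ and define
$$w=1-\gamma\omega,\quad Q=(1-\gamma\hat r)^{-1},\quad \zeta=(\hat r-\omega)Q,\quad \xi=(\hat a-\gamma)(1-\omega\hat a)^{-1}.\tag{6}$$
The two numbers are fixed by
$${\rm tr}\,\xi={\rm tr}\,\zeta=0 .\tag{7}$$
Physically, $\gamma$ is the effective Andreev amplitude of the leg as seen from the junction, and $\omega$ is that of the junction as seen from the leg. Finally let
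$${\cal S}_\gamma=\hat s+\gamma\,\hat tQ\hat t',\qquad X=[\xi]/M,\qquad Y=[\zeta]/M .\tag{8}$$
The matrices $X$ and $Y$ are $2\times2$, and none of $\gamma,\omega,{\cal S}_\gamma,X,Y$ depends on $u$. Our central result is the following (see appendix).

**Theorem.** *Fix $0<\eta\le1/4$ and suppose that*

*(i) $\|t\|^2\ge\eta M$ and $\|\bar t\|^2\ge\eta M$;*

*(ii) no closed disc of radius $\eta$ contains more than a fraction $\frac12-\eta$ of the eigenvalues of $\hat a_0$.*

*Then equations (7) have exactly one solution with $|\gamma|,|\omega|<1$, and*
$$P=[{\cal S}_\gamma]+\frac{|w|^2}{M}\,[\hat tQ]\,X(1-YX)^{-1}\,[Q\hat t']+\delta P .\tag{9}$$
*For each $\epsilon>0$ there are $M_0$ and $c>0$, depending only on $\eta$ and $\epsilon$, such that for $M\ge M_0$ every element of $\delta P$ has modulus below $\epsilon M$, with probability at least $1-e^{-cM^2}$.*

Condition (i) says that the leg is not pinched off, and (ii) that its modes have dephased from one another. The first term of (9) describes coherent reflection from a lossy Andreev mirror of amplitude $\gamma$. The second returns the lost flux incoherently.

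Since the failure probability is so small, a typical sample obeys (9) simultaneously on any prescribed list of energies and lengths at which (i) and (ii) hold. The size of the list may grow as any power of $M$.

If instead all modes share one phase, so that $\hat a_0$ is a multiple of the unit matrix, then taking $\gamma$ equal to that multiple gives $\xi=0$ and $P=[{\cal S}_\gamma]$ exactly. For $M=1$ and $\gamma^2=-e^{2ix}$, this reproduces equations (8) to (11) of [4].

## 3. Analytical results in two and three dimensions.

Consider a clean, straight leg ending at a specular interface, which may contain a barrier. A mode with particle and hole wavevectors $k,q$ contributes to $\hat a_0$ the block
$$e^{i(k-q)L}\begin{pmatrix}r_a&\bar r_N\,e^{-i(k+q)L}\\ r_N\,e^{i(k+q)L}&r_a\end{pmatrix},\tag{10}$$
where $r_a$ and $r_N,\bar r_N$ are the Andreev and normal reflection amplitudes of the interface. As in [4], we work in the limit $E/E_F\to0$ at fixed $x$. Then $(k-q)L=xy$, where $1/y$ is the cosine of the angle between the mode and the axis. We assume that the interface amplitudes have bounded, continuous derivatives in $y$, and write $r_0$ for the value of $r_a$ at normal incidence.

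The phases $(k+q)L$ can be removed from (10) by a diagonal unitary transformation, which changes neither (7) nor $X$. Hence the rapid oscillations on the scale of the Fermi wavelength, which are prominent in a narrow leg[4], are absent at order $M$ for every barrier strength.

The slow phases enter through the moments $m_j={\rm tr}\,\hat a_0^{\,j}/2M$. As $M\to\infty$, the transverse wavevectors uniformly fill an interval in two dimensions and a disc in three, so that
$$m_1=\int_1^\infty r_a(y)\,e^{ixy}\,\nu_d(y)\,dy,\qquad \nu_2=\frac1{y^2\sqrt{y^2-1}},\qquad \nu_3=\frac2{y^3}.\tag{11}$$
For an ideal interface the limiting distribution of eigenvalues is continuous, so (ii) holds, with a suitable $\eta$, at every $x>0$. For any interface it holds at all sufficiently large $x$, and there (see appendix)
$$\gamma=m_1\left(1+O(|m_1|+|m_2|)\right).\tag{12}$$

Now let the leg couple equally to the two leads, in the sense that each of $t,t',\bar t,\bar t'$ has half of its squared norm in each lead, up to $o(M)$. Let $\Lambda$ be the diagonal matrix equal to $+1$ on lead 1 and $-1$ on lead 2. Expanding (9) yields (see appendix)
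$$G=G_\infty+{\cal A}|\gamma|^2+{\rm Re}({\cal B}\gamma^2)+O(M|\gamma|^4)+o(M),\tag{13}$$
where
$$G_\infty=\tfrac14N-\tfrac18{\rm tr}\left(\Lambda s\Lambda s^\dagger+\Lambda\bar s\Lambda\bar s^\dagger\right),\tag{14}$$
$${\cal A}=\tfrac18{\rm tr}\left(\bar t^\dagger\Lambda\bar t\;t'\Lambda t'^\dagger+t^\dagger\Lambda t\;\bar t'\Lambda\bar t'^\dagger\right),\tag{15}$$
$${\cal B}=-\tfrac14{\rm tr}\left(\Lambda\,t\bar rt'\Lambda s^\dagger+\Lambda\,\bar tr\bar t'\Lambda\bar s^\dagger\right).\tag{16}$$
The integral (11) is dominated by modes near normal incidence. Taking first $M$ and then $L$ large, one obtains in two dimensions
$$G=G_\infty+\frac{\pi}{2x}\left\{{\cal A}|r_0|^2-{\rm Im}\left({\cal B}r_0^2e^{2ix}\right)\right\}+o(M/x),\tag{17}$$
and in three dimensions
$$G=G_\infty+\frac{4}{x^2}\left\{{\cal A}|r_0|^2-{\rm Re}\left({\cal B}r_0^2e^{2ix}\right)\right\}+o(M/x^2).\tag{18}$$
Thus the period found in [4] is unchanged by complete mode mixing, and dephasing between modes reduces the amplitude only by a power of $x$.

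The coefficient ${\cal B}$ can be measured independently. Suppose that the junction has time reversal symmetry and that its energy dependence is negligible on the scale $E$. Then (see appendix)
$${\cal B}=\tfrac12\left(C_{11}+C_{22}-C_{12}-C_{21}\right),\qquad C_{ij}=\|S_{ij}S_{3j}^\dagger\|^2,\tag{19}$$
where $S_{ij}$ is the block of $S$ leading from terminal $j$ to terminal $i$. Let the island be replaced by a normal reservoir and a voltage $V$ be applied to lead $j$ alone. According to Büttiker[14], the zero temperature cross-correlation of the current noise in terminals $i$ and 3 is then $-2|eV|(2e^2/h)C_{ij}$. The junction therefore enters the oscillation amplitude only through its normal-state shot noise. Under the same conditions,
$$|{\cal B}|\le M/\sqrt{27},\tag{20}$$
and this bound is attained. We now give three examples, each with an ideal interface and $E$ well below the gap, so that $r_a=-i$.

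As a first example, take $M$ copies of the symmetric node of [4], with reflection amplitude $-1/3$ and transmission amplitude $2/3$, coupled to one another by $u$. Here $\omega=\gamma/9$, and by symmetry the second term of (9) drops out of (5). For every $x>0$,
$$\frac GM\to\frac23-\frac4{27}\,{\rm Re}\,\frac{\gamma^2}{1-\gamma^2/9},\qquad \int_1^\infty\frac{\gamma+ie^{ixy}}{1+i\gamma e^{ixy}/9}\,\nu_d(y)\,dy=0 .\tag{21}$$
In two dimensions this becomes $G/M\simeq 2/3-(2\pi/27x)\sin2x$ at large $x$.

As a second example, let the junction consist of three short diffusive wires meeting at a point, with conductances $g,g,g_3$ proportional to $M$. Inserting the known noise of a diffusive network[15] into (19) gives ${\cal B}=gp^2/3$, where $p=g_3/(2g+g_3)$ (see appendix). Since $G_\infty=g/2$, the oscillating part of the conductance is
$$\frac{G_{\rm osc}}{G_\infty}\simeq\frac{\pi p^2}{3}\,\frac{\sin2x}{x}\quad(d=2),\qquad \frac{G_{\rm osc}}{G_\infty}\simeq\frac{8p^2}{3}\,\frac{\cos2x}{x^2}\quad(d=3).\tag{22}$$
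For a well coupled two-dimensional leg, the $n$th oscillation therefore has relative amplitude close to $1/(3n)$ at large $n$, however many channels there are. Its sign is opposite to that of the first example.

As a third example, let the junction be a chaotic cavity with open contacts and $N_1=N_2\propto M$. Then ${\cal B}/M\to0$ (see appendix), so the leading oscillation is missing from this standard model.

The cavity also provides a check on (7). For $N=M$, the density of transmission eigenvalues is $1/\pi\sqrt{T(1-T)}$ [2], and ${\rm tr}\,\zeta=0$ becomes $1-\gamma\omega=\sqrt{1-\gamma^2}$. At $E=0$, where $\gamma=-i$, this gives $\omega=i(1-\sqrt2)$, which coincides with the semiclassical side tree sum in equation (12) of [13].

## 4. Discussion.

We have shown that the transverse oscillations of [4] require neither a narrow leg nor the weak mode mixing assumed in [5]. They make a contribution of order $M$ to the conductance of a single sample, whereas oscillations on the scale of the Fermi wavelength do not.

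The division of (9) into a coherent part and a ladder is familiar from diagrammatic treatments[9-11], and for junctions built from isotropic connectors we expect it to agree with circuit theory[8]. What is added here is a proof valid for a general scattering matrix, together with the laws (17) to (20). These could be tested by comparing the oscillation amplitude with the noise of the same junction in the normal state.

The analysis has limitations. It assumes isotropy at the mouth of the leg and a rigid order parameter. It does not determine the corrections of lower order in $M$, and so does not say how large $x$ may become at a given $M$. Moreover, although (9) allows a disordered leg, equations (17) and (18) require a clean one. They are therefore suited to high mobility structures and do not describe diffusive silver legs such as those of [3].

## Appendix.

Several of the tools used below come from free probability. The numbers $\gamma,\omega$ are subordination functions, constructed as fixed points in the manner of [16]. The factorization behind (A7) is of the type introduced by Haagerup[17], and (A4) expresses the asymptotic freeness of $u$ and $u^*$ found by Mingo and Popa[18]. Low rank approximations have been used for rational functions of random matrices in [19]. We derive the forms needed here.

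We write $\tau={\rm tr}/2M$ for the normalized trace on the leg space and $\Pi_\sigma,\Pi_\alpha$ for projectors on blocks. "Bounded" means bounded in operator norm, independently of $M$ and $N$. A matrix on the leg space is called *centred* if both of its diagonal blocks are traceless.

**(a) Solution of equations (7).** For a contraction $Z$ and $|z|<1$, the function $f(z)=\tau(1-zZ)^{-1}$ has real part greater than $1/2$, so $|1-1/f|<1$. By Schwarz's lemma,
$$h_Z(z)=\frac{1-1/f(z)}{z}=\frac{\tau\,Z(1-zZ)^{-1}}{\tau\,(1-zZ)^{-1}}$$
satisfies $|h_Z|\le1$. Equations (7) read $\gamma=h_{\hat a}(\omega)$ and $\omega=h_{\hat r}(\gamma)$. Since $h_{\hat r}(0)=\tau\hat r=0$, one has $|h_{\hat r}(z)|\le|z|$. By (ii), $|h_{\hat a}(0)|=|\tau\hat a|<1$, so $h_{\hat a}$ maps the open unit disc into itself.

We first bound an arbitrary solution, for which $|\omega|\le|\gamma|<1$. The diagonal blocks of $\zeta$ are the same power series in $r\bar r$ and $\bar rr$, so they have equal traces. The same is true of $\xi$, because $\hat a_0^T=\sigma_x\hat a_0\sigma_x$, where $\sigma_x$ exchanges the two blocks. Hence (7) implies that $\xi$ and $\zeta$ are centred.

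From (6),
$$\gamma+\xi=\hat a(1+\omega\xi),\qquad \omega+\zeta=w\hat rQ,\qquad 1+\gamma\zeta=wQ .$$
Multiply each identity on the right by $\Pi_\sigma$ and take squared norms, noting that the cross terms vanish. The first identity shows that both columns of $X$ sum to
$$\kappa=\frac{1-|\gamma|^2}{1-|\omega|^2}\le1 .\tag{A1}$$
Let $y_\sigma$ be the sum of column $\sigma$ of $Y$. The other two identities, together with $\hat r^\dagger\hat r+\hat t^\dagger\hat t\le1$, give
$$|\omega|^2+y_\sigma+|w|^2\|\hat tQ\Pi_\sigma\|^2/M\le1+|\gamma|^2y_\sigma .$$
The matrix $\hat tQ\Pi_1$ contains the block $\bar t(1-\gamma^2r\bar r)^{-1}$ and $\hat tQ\Pi_2$ contains $t(1-\gamma^2\bar rr)^{-1}$. By (i), each has squared norm at least $\eta M/4$. Therefore
$$(1-|\gamma|^2)\,y_\sigma\le1-|\omega|^2-\eta|w|^2/4 .\tag{A2}$$

Let $\lambda_j$ be the eigenvalues of $\hat a$. The eigenvalues $w/(1-\omega\lambda_j)$ of $1+\omega\xi$ have mean 1 and mean square modulus $1+|\omega|^2\kappa\le2$. Note that $|1-\omega\lambda_j|=|\lambda_j-\omega^*|$. By (ii) and the Cauchy-Schwarz inequality, terms with $|\lambda_j-\omega^*|\le\eta$ contribute at most $\sqrt{1-2\eta}\le1-\eta$ to the mean. The remaining terms contribute at most $|w|/\eta$. Hence $|w|\ge\eta^2$, and (A2) gives $1-|\omega|^2\ge\eta^5/4$.

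At least half of the $\lambda_j$ lie further than $\eta$ from $\gamma$, so $\kappa=\tau\,\xi^\dagger\xi\ge\eta^2/8$. Combining these estimates with (A1) and (A2),
$$1-|\gamma|^2\ge\eta^7/32,\qquad \kappa y_\sigma\le\rho\equiv1-\eta^5/4 .\tag{A3}$$
Thus $Q,\xi,\zeta$ are bounded in terms of $\eta$ alone. The columns of $YX$ sum to at most $\rho$, so $\sum_k(YX)^k$ converges geometrically.

For existence, replace $\hat r$ by $\lambda\hat r$ with $0<\lambda<1$. Then $h_{\hat a}\circ h_{\lambda\hat r}$ maps the closed unit disc continuously into its interior and so has a fixed point. The derivation of (A3) is unchanged, and any limit point as $\lambda\to1$ solves (7). For uniqueness, recall that an analytic self-map of the disc with two fixed points is the identity, which (A3) excludes.

**(b) Alternating products.** Call a bounded matrix a *junction matrix* if it is independent of $u$, and a *leg matrix* if it has the form $U^\dagger ZU$ with $Z$ independent of $u$. Write $F\doteq F'$ if, for each $\epsilon>0$ and all large $M$, $|F-F'|\le\epsilon M$ with probability at least $1-e^{-cM^2}$, for some $c>0$ independent of $M$.

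Let $H_1,\dots,H_k$ be centred leg matrices, $D_1,\dots,D_{k-1}$ centred junction matrices and $D_0$ any junction matrix. We claim that for fixed $k\ge1$,
$${\rm tr}\,D_0H_1D_1H_2\cdots D_{k-1}H_k\doteq0 ,\tag{A4}$$
with constants depending only on $\epsilon$, $k$ and the norm bounds.

Expanding in blocks gives $4^k$ terms ${\rm tr}\,F_0v_1F_1v_2\cdots F_{2k-1}v_{2k}$. Here each $v_j$ is one of $u,u^*,u^T,u^\dagger$, and the $F_j$ are bounded and independent of $u$. If $j\ge1$ and $v_{j+1}$ is the inverse of $v_j$, then $F_j$ is a diagonal block of a centred matrix and is traceless.

The mean of such a term vanishes unless it contains $k$ elements of $u$ and $k$ of $u^*$. In that case we use the Weingarten formula[10,20],
$$\Big\langle\prod_{l=1}^k u_{i_lj_l}u^*_{i'_lj'_l}\Big\rangle=\sum_{\pi,\pi'}{\rm Wg}(\pi^{-1}\pi')\prod_{l=1}^k\delta_{i_l,i'_{\pi(l)}}\delta_{j_l,j'_{\pi'(l)}},$$
in which $\pi,\pi'$ run over permutations and ${\rm Wg}=O(M^{-k})$. Each pair of permutations arranges the $2k$ matrices $F_j$, possibly transposed, into traces of size $O(M)$. For $j\ge1$, the matrix $F_j$ stands alone in a trace only if its two indices are contracted with each other. This requires $v_{j+1}$ to be the inverse of $v_j$, in which case the trace vanishes. In a non-zero contribution, therefore, only $F_0$ can stand alone and there are at most $k$ traces. Hence the mean of (A4) is $O(1)$.

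A real function on $U(M)$ with Lipschitz constant $\ell$ in the norm $\|\cdot\|$ exceeds its mean by $z>0$ with probability at most $\exp(-c_0Mz^2/\ell^2)$, where $c_0>0$ is an absolute constant[21]. The real and imaginary parts of (A4) have $\ell=O(\sqrt M)$, and choosing $z$ proportional to $\epsilon M$ proves the claim.

**(c) The ladder.** Put $W_k=\xi(\zeta\xi)^k$. For a junction matrix $D$, let ${\bf d}$ be the two-component vector ${\rm tr}(D\Pi_\sigma)/M$, and define ${\bf d}'$ from $D'$ in the same way. Then
$${\rm tr}\,D'W_k\doteq0,\tag{A5}$$
$${\rm tr}\,D'W_kDW_l^\dagger\doteq\delta_{kl}\,M\,{\bf d}'^{\,T}X(YX)^k{\bf d}.\tag{A6}$$
Equation (A5) is a case of (A4).

To prove (A6), write $\{{\bf d}\}=\sum_\sigma d_\sigma\Pi_\sigma$, which commutes with $U$. The matrix $D-\{{\bf d}\}$ is centred and drops out by (A4). Next, $\xi\{{\bf d}\}\xi^\dagger-\{X{\bf d}\}$ is a centred leg matrix and also drops out. This leaves
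$${\rm tr}\,D'(\xi\zeta)^k\{X{\bf d}\}(\zeta^\dagger\xi^\dagger)^l .$$
If $k=l=0$, this equals the right side of (A6). If just one of $k,l$ is zero, it is negligible by (A5) or its complex conjugate. Otherwise it has the original form, with $k,l$ lowered by one and $D$ replaced by $\zeta\{X{\bf d}\}\zeta^\dagger$, whose vector of block traces is $YX{\bf d}$. Induction completes the proof.

**(d) Proof of equation (9).** Equation (4) means ${\cal S}=\hat s+\hat t\hat a\Psi$, where $(1-\hat r\hat a)\Psi=\hat t'$. This defines a unitary matrix even at the energy of a bound state. Indeed, unitarity of the junction implies that null vectors of $(1-\hat r\hat a)^\dagger$ are annihilated by $\hat t'^\dagger$, so a solution exists. Null vectors of $1-\hat r\hat a$ are annihilated by $\hat t\hat a$, so ${\cal S}$ is unique.

Put $\Phi=(1-\omega\hat a)\Psi/w$. The identities
$$(1-\gamma\hat r)\hat a-\gamma(1-\hat r\hat a)=\hat a-\gamma,$$
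$$(1-\gamma\hat r)(1-\omega\hat a)-(\hat r-\omega)(\hat a-\gamma)=w(1-\hat r\hat a)$$
yield the exact relations
$${\cal S}={\cal S}_\gamma+w\,\hat tQ\,\xi\,\Phi,\qquad (1-\zeta\xi)\Phi=Q\hat t'.\tag{A7}$$
Define $\Phi_l=\sum_{k<l}(\zeta\xi)^kQ\hat t'$ and ${\cal S}_l={\cal S}_\gamma+w\hat tQ\xi\Phi_l$. In $[{\cal S}_l]_{\alpha\beta}$, the cross terms involving ${\cal S}_\gamma$ are negligible by (A5). Applying (A6) with $D'=Q^\dagger\hat t^\dagger\Pi_\alpha\hat tQ$ and $D=Q\hat t'\Pi_\beta\hat t'^\dagger Q^\dagger$ gives
$$[{\cal S}_l]\doteq[{\cal S}_\gamma]+\frac{|w|^2}{M}[\hat tQ]\,X\sum_{k<l}(YX)^k\,[Q\hat t'].\tag{A8}$$

It remains to compare ${\cal S}_l$ with ${\cal S}$. The series need not converge in operator norm, because of narrow resonances. We show that these affect only a subspace of small dimension, on which unitarity limits their contribution.

Fix $l<K$, and let $c_1$ denote constants depending only on $\eta$. By (A3) and (A6), for large $M$ and outside a set of probability $e^{-cM^2}$,
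$$\|(\zeta\xi)^K\|^2\le c_1M\rho^K,\qquad\|\Phi_K\|^2\le c_1M,\qquad\|{\cal S}_K-{\cal S}_l\|^2\le c_1M\rho^l .\tag{A9}$$
Take $K$ so large that $\delta=\rho^{K/4}\le1/2$. Split the singular value decomposition of $(\zeta\xi)^K$ as $Z_1+Z_2$, where $Z_1$ contains the singular values not exceeding $\delta$. By (A9), $Z_2$ has rank at most $c_1M\delta^2$. Equation (A7) gives $(1-Z_1-Z_2)\Phi=\Phi_K$, and therefore
$$\Phi-\Phi_K=(1-Z_1)^{-1}(Z_1\Phi_K+Z_2\Phi).$$
Let $\Pi$ project onto the orthogonal complement of the kernel of $Z_2\Phi$, so that its rank is at most $c_1M\delta^2$. Since $Z_2\Phi(1-\Pi)=0$, the last equation implies
$$\|({\cal S}-{\cal S}_K)(1-\Pi)\|^2\le c_1M\delta^2 .$$
On the other hand, ${\cal S}$ is unitary and ${\cal S}_l$ is bounded in terms of $l$ and $\eta$. Hence
$$\|({\cal S}-{\cal S}_l)\Pi\|^2\le c_2M\delta^2,$$
where $c_2$ depends on $l$ and $\eta$ but not on $K$. Choose $K$ so that $(1+c_2)\delta^2\le\rho^l$. Together with the last inequality of (A9), these estimates give $\|{\cal S}-{\cal S}_l\|^2\le c_1M\rho^l$.

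The difference ${\cal S}-{\cal S}_l$ contains the left factor $\hat t$ and so has rank at most $2M$. Its trace norm is therefore at most $c_1M\rho^{l/2}$. Since the blocks of ${\cal S}$ are contractions, every element of $[{\cal S}]-[{\cal S}_l]$ has modulus at most $c_1M\rho^{l/2}$, whatever the value of $N$. The omitted tail of the sum in (A8) is at most $c_1M\rho^l$. Choosing first $l$, then $K$ and then $M_0$ in terms of $\eta$ and $\epsilon$ proves the theorem.

**(e) Large $x$.** In the limit $M\to\infty$, each $m_j$ with $j\ge1$ is the integral of $e^{ijxy}$ against an integrable function, and so tends to zero as $x\to\infty$. By Weyl's criterion the eigenvalues of $\hat a_0$ become uniformly distributed on the unit circle, and (ii) holds with a fixed $\eta$.

The Taylor coefficients of $h_{\hat a}$ have modulus at most one, and the first two are $m_1$ and $m_2-m_1^2$. For $|z|\le2|m_1|<1$ it follows that
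$$|h_{\hat a}(h_{\hat r}(z))-m_1|\le2|m_1|\left(|m_2|+|m_1|^2\right)+\frac{4|m_1|^2}{1-2|m_1|}.$$
If $|m_1|,|m_2|\le1/10$, the right side does not exceed $|m_1|$. The disc $|z|\le2|m_1|$ is then mapped into itself and contains $\gamma$, which proves (12).

In three dimensions, integration by parts in (11) gives $m_1=2ir_0e^{ix}/x+o(1/x)$. In two dimensions, subtract $r_0e^{1-y}/\sqrt{2(y-1)}$ from $r_a\nu_2$. The remainder has an integrable derivative and contributes $O(1/x)$, so
$$m_1=r_0\sqrt{\pi/2x}\;e^{i(x+\pi/4)}+O(1/x).$$

Now $[\hat tQ]=[\hat t]+O(M|\gamma|^2)$ and $[Q\hat t']=[\hat t']+O(M|\gamma|^2)$. Equal coupling to the two leads means that $J^T[\hat t]$ and $[\hat t']J$ are $o(M)$. The second term of (9) therefore contributes only $O(M|\gamma|^4)+o(M)$ to (5). The particle-hole blocks of ${\cal S}_\gamma$ are
$${\cal S}^{pp}_\gamma=s+\gamma^2t\bar r(1-\gamma^2r\bar r)^{-1}t',\qquad {\cal S}^{hp}_\gamma=\gamma\,\bar t(1-\gamma^2r\bar r)^{-1}t',$$
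with ${\cal S}_\gamma^{hh}$ and ${\cal S}_\gamma^{ph}$ obtained by exchanging barred and unbarred matrices. A block $Z$ contributes $\pm{\rm tr}\,\Lambda Z\Lambda Z^\dagger$ to the sum in (5), with the upper sign for $pp,hh$ and the lower for $hp,ph$. Expanding to second order gives (13) to (16). Inserting (12) and the two expressions for $m_1$ gives (17) and (18).

**(f) The coefficient ${\cal B}$.** For a symmetric, energy independent $S$, a bar denotes complex conjugation and $\bar r=r^\dagger$. Unitarity gives $tr^\dagger=-st'^\dagger$, so
$${\cal B}=-\tfrac12{\rm Re\,tr}\,\Lambda tr^\dagger t'\Lambda s^\dagger=\tfrac14{\rm tr}\left\{s^\dagger\Lambda s\,(t'^\dagger t'\Lambda+\Lambda t'^\dagger t')\right\}.$$
The anticommutator is block diagonal in the leads, with blocks $2S_{31}^\dagger S_{31}$ and $-2S_{32}^\dagger S_{32}$. This yields (19).

If $T_n$ are the eigenvalues of $t^\dagger t$, the non-zero singular values of $tr^\dagger t'$ are among the $M$ numbers $T_n\sqrt{1-T_n}\le2/\sqrt{27}$, which yields (20). Equality holds for $M$ copies of a real, mirror symmetric three-wire node with $T=2/3$, in which the odd combination of the two leads is totally reflected.

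For a network of diffusive wires, the semiclassical theory of [15] gives, to leading order in the channel number,
$$C_{ij}=-2\sum_{\rm wires}g_{\rm wire}\,\Delta\phi_i\,\Delta\phi_3\,\langle\phi_j(1-\phi_j)\rangle_{\rm wire}.$$
Here $\phi_j$ is the classical potential with terminal $j$ at unit voltage and the others grounded, $\Delta$ is the drop along a wire and the bracket is a spatial average. Measured from terminal to centre, $\Delta\phi_1-\Delta\phi_2$ equals $1,-1,0$ on wires 1, 2, 3, while $\Delta\phi_3=-p$ on wires 1 and 2. At the centre $\phi_1=(1-p)/2$, so the average of $\phi_1(1-\phi_1)$ on wire 1 exceeds that on wire 2 by $p/6$. Hence $C_{11}-C_{21}=C_{22}-C_{12}=gp^2/3$, as used in (22).

The ensemble of a chaotic cavity is invariant under $s\to vsv^T$, $t\to vt$, $t'\to t'v^T$, for any $v$ in $U(N)$. This turns ${\cal B}$ into
$$-\tfrac12{\rm Re\,tr}\,\Lambda v\,(tr^\dagger t')\,v^T\Lambda v^*s^\dagger v^\dagger .$$
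For $N_1=N_2$ the matrix $\Lambda$ is traceless. The counting and concentration arguments of part (b), applied to $v$, then give ${\cal B}\doteq0$.
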